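# A short elementary proof of global stabilization by forwarding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx, Brivadis and Astolfi showed that a forwarding feedback globally stabilizes a dissipative infinite-dimensional system driven by an ODE with a monotone input nonlinearity. We give a short, self-contained proof, including existence of solutions. It rests on one inequality between pairs of solutions. It uses no nonlinear semigroup theory, fixed-point theorem, Barbalat lemma, LaSalle theorem or approximation by smooth solutions. It also gives a necessary and sufficient condition for stability. The original statement omits a nondegeneracy hypothesis that its proof uses, and we find the weakest hypothesis on the actuator that repairs it.

## 1. The theorem

### Setting

Let $H$ be a real Hilbert space. The standing assumptions are those of [1].

- The operator $S$ generates a strongly continuous contraction semigroup $T(t)$ on $H$ and has compact resolvent. Its extension from $H$ to the extrapolation space $H_{-1}$ is also written $S$.
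- The matrix $A\in\mathbb R^{n\times n}$ is Hurwitz, and its spectrum is disjoint from that of $S$. Also $B\in\mathbb R^{n\times m}$, $C\in\mathbb R^{p\times n}$ and $\Gamma\in\mathcal L(\mathbb R^p,H_{-1})$.
- The map $\sigma:\mathbb R^m\to\mathbb R^m$ is *cone-bounded*. That is, it is continuous, vanishes exactly at $0$, and satisfies
$$(\sigma(s)-\sigma(s'))^\top(s-s')\ge0,\qquad |\sigma(s)|\le L|s|.$$

Let $P=P^\top>0$ and $M\in\mathcal L(\mathbb R^n,H)$ solve
$$PA+A^\top P=-I,\qquad SM-MA=-\Gamma C. \tag{1}$$
The closed-loop system is
$$\dot z=Az+B\sigma(u),\qquad \dot w=Sw+\Gamma Cz,\qquad u=-B^\top\big(Pz-M^*(w-Mz)\big). \tag{2}$$
Solutions are defined by the variation-of-constants formula (5) below. The appendix constructs $M$ and checks that these solutions are the weak solutions of [1].

The main theorem of [1], its Theorem 2, asserts that the origin of (2) is globally asymptotically stable under approximate observability:

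> **(O)** If $\xi\in D(S)$ and $B^\top M^*T(t)\xi=0$ for all $t\ge0$, then $\xi=0$.

The proof in [1] passes from $u^\top\sigma(u)\to0$ to $u\to0$. It thus tacitly assumes that $s^\top\sigma(s)>0$ for $s\ne0$. This is automatic for $m=1$ and holds in all the examples of [1], but it fails for a rotation of $\mathbb R^2$ by a right angle. We will use only the following weaker condition:

> **(N)** $B\sigma(s)\neq0$ for every nonzero $s\in\operatorname{Ran}B^\top$.

**Theorem.** *Under the standing assumptions the following hold.*

**(a)** *For every initial state in $\mathbb R^n\times H$, system (2) has a unique solution on $[0,\infty)$. The quantity $z^\top Pz+\|w-Mz\|_H^2$ is nonincreasing along it, so the origin is Lyapunov stable.*

**(b)** *The origin is globally asymptotically stable if and only if*

> **(D)** $T(t)\xi\to0$ *for every* $\xi\in H$ *such that* $B\sigma\big(B^\top M^*T(t)\xi\big)=0$ *for all* $t\ge0$.

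**(c)** *In particular, (O) and (N) imply global asymptotic stability. Condition (N) holds if $s^\top\sigma(s)>0$ for all $s\neq0$. It also holds for every cone-bounded $\sigma$ if $B$ is injective.*

**(d)** *Condition (N) can fail. Whenever it fails for $(A,B,\sigma)$, there are $H,S,\Gamma,C$ satisfying the standing assumptions and (O) for which (2) has a nonzero equilibrium.*

Parts (a) and (c) give the theorem of [1]. By (d), condition (N) cannot be omitted or replaced by a weaker condition on the actuator $(A,B,\sigma)$. By (b), our proof reaches the conclusion of [1] in every case where that conclusion is true.

### Previous proofs

The proof in [1] shows that the closed-loop operator is $m$-dissipative, using Schauder's theorem. It then applies the generation and regularity theory of nonlinear semigroups [2]. For smooth data it obtains compactness from a graph-norm bound, and identifies the limit by Barbalat's lemma and LaSalle's principle. A density lemma from [3] handles general data. This scheme goes back to Dafermos and Slemrod [4] and Slemrod [5], and it is used again in [6].

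The shortest earlier route we know that covers every cone-bounded $\sigma$ is to quote Webb's perturbation theorem [7] for generation and [4] for compactness and invariance. This shortens the text, but the work is then inside those theorems.

A second method compares the system with its linear closed loop. It is due to Lasiecka and Seidman [8], Curtain and Zwart [9], and Hastir and Paunonen [10]. The result [10, Theorem 1.2] needs no compact resolvent. However, it assumes that the linear closed loop is strongly stable, that $\sigma$ is locally Lipschitz, and that $s^\top\sigma(s)\ge\alpha|s|^2$ near $0$. It therefore covers neither $\sigma(s)=\operatorname{sat}(s^3)$ nor the non-Lipschitz example in [1].

Preuster, Gernandt and Schaller [11] treat projections onto convex sets, assuming that a vanishing output forces a vanishing state. The later cascade results [12, 13, 14] address other classes of systems.

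### What is new

The new point is that inequality (★) below does all the work of the stability proof. We keep the dissipation of the finite-dimensional variable $z$ for the *difference* of two solutions, and we discard the term $u^\top\sigma(u)$ altogether.

| Task | In [1] | Here |
|---|---|---|
| Existence | Schauder and nonlinear generation theorem | Arzelà–Ascoli in $\mathbb R^m$ |
| Compactness of orbits | Regularity theory and graph-norm bound | (★) for a time shift, and the linear resolvent |
| Identifying the limit | Barbalat and LaSalle | (★) and the triangle inequality in $L^2$ |
| Nonsmooth data | Density lemma | No separate step |

The tools we use are Gronwall's lemma, the Arzelà–Ascoli theorem, dominated convergence and the Laplace formula for a linear resolvent. We also use the fact that a continuous function whose upper right derivative is everywhere nonpositive is nonincreasing. To our knowledge, parts (b) and (d) are also new for this system.

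The individual devices have classical sources. The change of variables is that of Mazenc and Praly [15], used in infinite dimensions in [12]. Step 2 is Tonelli's delay method [16]. Step 3 adapts the resolvent approximation of [4], with the linear resolvent in place of the nonlinear one. Step 4 is a direct form of LaSalle's idea of restarting from a limit point.

## 2. Proof of (a) and (b)

### Coordinates

Put $\eta=w-Mz$. By (1), system (2) becomes
$$\dot z=Az+B\sigma(u),\qquad \dot\eta=S\eta-MB\sigma(u),\qquad u=-B^\top Pz+B^\top M^*\eta .$$
Write $x=(z,\eta)$, and give $X=\mathbb R^n\times H$ the Hilbert norm
$$\|x\|^2=z^\top Pz+\|\eta\|_H^2.$$
Since $M$ is bounded, this norm is equivalent to $|z|+\|w\|_H$. Define
$$\Lambda=\operatorname{diag}(A,S),\qquad E(t)=\operatorname{diag}(e^{tA},T(t)),\qquad Gv=(Bv,-MBv).$$
Then $u=-G^*x$, and the system reads
$$\dot x=\Lambda x+F(x),\qquad F(x)=G\sigma(-G^*x).$$
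The equation for $P$ and the contractivity of $T$ give
$$\|E(h)x\|^2\le\|x\|^2-\int_0^h|e^{sA}z|^2\,ds. \tag{3}$$
The monotonicity of $\sigma$ gives
$$\langle F(x)-F(y),x-y\rangle\le0. \tag{4}$$

A *solution* is a continuous function $x:[0,\infty)\to X$ such that
$$x(t)=E(t)x(0)+\int_0^tE(t-s)F(x(s))\,ds\qquad(t\ge0). \tag{5}$$
The zero function is a solution. By the semigroup law, every time shift of a solution is a solution. We write $z_x$ for the first component of $x$.

### Step 1. The inequality

*Any two solutions $x,y$ satisfy*
$$\|x(t)-y(t)\|^2+\int_0^t|z_x-z_y|^2\,ds\le\|x(0)-y(0)\|^2. \tag{★}$$

Put $d=x-y$ and $g=F(x)-F(y)$, and fix $t$. By (5),
$$d(t+h)=E(h)d(t)+hg(t)+o(h)\qquad(h\downarrow0).$$
Take squared norms, and use (3) and $E(h)d(t)\to d(t)$:
$$\|d(t+h)\|^2\le\|d(t)\|^2-h|z_x(t)-z_y(t)|^2+2h\langle d(t),g(t)\rangle+o(h).$$
The inner product is nonpositive by (4). So the left side of (★) is continuous and has nonpositive upper right derivative everywhere. It is therefore nonincreasing, which proves (★).

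Uniqueness follows at once. Taking $y=0$ shows that $\|x(t)\|$ is nonincreasing and that $z_x\in L^2(0,\infty)$.

### Step 2. Existence

Fix $x_0\in X$. The vector $a(t)=-G^*E(t)x_0$ and the $m\times m$ matrix $K(t)=-G^*E(t)G$ are bounded continuous functions of $t$. It suffices to find a continuous $u:[0,\infty)\to\mathbb R^m$ with
$$u(t)=a(t)+\int_0^tK(t-s)\sigma(u(s))\,ds. \tag{6}$$
Indeed, $x(t)=E(t)x_0+\int_0^tE(t-s)G\sigma(u(s))\,ds$ then satisfies $-G^*x=u$, and hence (5).

Replace the upper limit of integration in (6) by $\max(0,t-1/k)$. The resulting equation defines a continuous function $u_k$ explicitly, on successive intervals of length $1/k$.

Fix $\tau>0$. Since $|\sigma(s)|\le L|s|$, Gronwall's lemma bounds $u_k$ on $[0,\tau]$ uniformly in $k$. Hence, for $0\le t\le t+h\le\tau$,
$$|u_k(t+h)-u_k(t)|\le|a(t+h)-a(t)|+c\,h+c\int_0^\tau\|K(r+h)-K(r)\|\,dr,$$
with $c$ independent of $k,t,h$. So the $u_k$ are equicontinuous on $[0,\tau]$. By Arzelà–Ascoli, a subsequence converges locally uniformly on $[0,\infty)$, and its limit solves (6). This proves (a).

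### Step 3. Every orbit is relatively compact

Let $x$ be a solution. It is bounded, so $\kappa=\sup_t\|F(x(t))\|$ is finite. Use (5), and then (★) with $y=x(\cdot+h)$:
$$\|E(h)x(t)-x(t)\|\le\|x(t+h)-x(t)\|+\kappa h\le\|x(h)-x(0)\|+\kappa h=:\omega(h).$$
The right side does not depend on $t$. It tends to $0$ with $h$ and grows at most linearly.

For $\lambda>0$, the operator
$$R_\lambda=\lambda(\lambda-\Lambda)^{-1}=\int_0^\infty e^{-s}E(s/\lambda)\,ds$$
is compact, because $S$ has compact resolvent. By dominated convergence,
$$\sup_{t\ge0}\|R_\lambda x(t)-x(t)\|\le\int_0^\infty e^{-s}\omega(s/\lambda)\,ds\longrightarrow0\qquad(\lambda\to\infty).$$
Thus, for any $\varepsilon>0$ and large $\lambda$, the orbit lies within $\varepsilon$ of the relatively compact set $\{R_\lambda x(t):t\ge0\}$. The orbit is therefore totally bounded, hence relatively compact.

### Step 4. The limit

Assume (D), and let $x$ be a solution. By Step 3 there are times $t_k\to\infty$ with $x(t_k)\to y_0$. Let $y$ be the solution starting at $y_0$. Apply (★) to $y$ and $x(t_k+\cdot)$, and use the triangle inequality:
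$$\|z_y\|_{L^2(0,\infty)}\le\|y_0-x(t_k)\|+\|z_x\|_{L^2(t_k,\infty)}\longrightarrow0 .$$
So $z_y\equiv0$.

The equation for $z_y$ now gives $B\sigma(-G^*y)\equiv0$, and hence $F(y)\equiv0$. Therefore $y(t)=(0,T(t)\xi)$ for some $\xi\in H$, and $B\sigma(B^\top M^*T(t)\xi)\equiv0$. By (D), $y(t)\to0$. The same instance of (★) then gives
$$\limsup_{t\to\infty}\|x(t)\|\le\|x(t_k)-y_0\|\qquad\text{for every }k.$$
Hence $x(t)\to0$.

Conversely, suppose that $B\sigma(B^\top M^*T(t)\xi)\equiv0$. Then $(0,T(t)\xi)$ is a solution, so global asymptotic stability forces $T(t)\xi\to0$. This proves (b). ∎

## 3. Proof of (c) and (d)

**(c)** Suppose that $B\sigma(B^\top M^*T(t)\xi)\equiv0$. By (N), $B^\top M^*T(t)\xi\equiv0$. The same identity then holds with $\xi$ replaced by
$$(I-S)^{-1}\xi=\int_0^\infty e^{-s}T(s)\xi\,ds\in D(S).$$
By (O) this vector is zero, so $\xi=0$. Thus (D) holds.

For the two sufficient conditions, let $s=B^\top v$ and $B\sigma(s)=0$. Then $s^\top\sigma(s)=v^\top B\sigma(s)=0$, so the first condition gives $s=0$. If instead $B$ is injective, then $\sigma(s)=0$, and again $s=0$.

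**(d)** Take $n=1$, $m=2$, $B=(1\;\;0)$ and $\sigma(s_1,s_2)=(-s_2,s_1)$. This $\sigma$ is linear, invertible and skew-symmetric, so it is cone-bounded. But $B\sigma(B^\top v)=0$ for every $v$, so (N) fails.

Now let $(A,B,\sigma)$ be any triple for which (N) fails, say $s=B^\top v\ne0$ and $B\sigma(s)=0$. Choose
$$H=\mathbb R,\qquad S=0,\qquad \Gamma=1,\qquad C=v^\top A .$$
The standing assumptions hold, and $M=v^\top$ solves (1). Condition (O) holds because $B^\top M^*\xi=\xi s$. At $(z,w)=(0,1)$ the feedback is $u=s$, so $\dot z=0$ and $\dot w=0$. This is a nonzero equilibrium. ∎

## Appendix. Agreement with the setting of [1]

**The operator $M$.** Complexify, and choose a basis of $\mathbb C^n$ in which $Ae_j=\alpha_je_j+\sum_{i<j}a_{ij}e_i$. The Sylvester equation in (1) becomes
$$(S-\alpha_j)Me_j=\sum_{i<j}a_{ij}Me_i-\Gamma Ce_j\qquad(j=1,\dots,n).$$
Each $S-\alpha_j:H\to H_{-1}$ is bijective, because $\alpha_j$ is not in the spectrum of $S$. These equations therefore determine $Me_1,\dots,Me_n\in H$ in turn. By uniqueness, $M$ is real.

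**The notion of solution.** By (1), $Sw+\Gamma Cz=S\eta+MAz$. So the domain $\{(z,w):Sw+\Gamma Cz\in H\}$ used in [1] is $D(\Lambda)$ in our coordinates.

Call $x$ a *strong solution* if it is locally Lipschitz and, for almost every $t$, lies in $D(\Lambda)$ and satisfies $\dot x=\Lambda x+F(x)$. The weak solutions of [1] are the orbits of the nonlinear semigroup, that is, the locally uniform limits of strong solutions. We check that they are exactly the solutions of (5). Sections 2 and 3 do not depend on this.

Let $x$ be a strong solution and $\varphi\in D(\Lambda^*)$. The Lipschitz function $s\mapsto\langle x(s),E(t-s)^*\varphi\rangle$ has derivative $\langle F(x(s)),E(t-s)^*\varphi\rangle$ almost everywhere on $[0,t]$. Integrating gives (5), since $D(\Lambda^*)$ is dense. Formula (5) passes to locally uniform limits, so every weak solution satisfies it.

Conversely, let $x$ solve (5) with $x_0=x(0)\in D(\Lambda)$. By (★) and (5),
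$$\|x(t+h)-x(t)\|\le k\,\|x(h/k)-x_0\|\longrightarrow h\,\|\Lambda x_0+F(x_0)\|\qquad(k\to\infty).$$
So $x$ is Lipschitz, and hence differentiable almost everywhere. At each point of differentiability, (5) gives
$$h^{-1}\big(E(h)x(t)-x(t)\big)\longrightarrow\dot x(t)-F(x(t))\qquad(h\downarrow0).$$
Thus $x(t)\in D(\Lambda)$ and the equation holds there, so $x$ is a strong solution. Since $D(\Lambda)$ is dense, (★) shows that every solution of (5) is a uniform limit of strong solutions.

The additional $C^1$ regularity for smooth data stated in [1, Theorem 1] is not part of the stability theorem. We neither use nor reprove it.
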